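\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\indw}{Ind_w}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Index and topology of CMC hypersurfaces]
{Index and first Betti number of compact constant mean curvature hypersurfaces in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index of a compact minimal hypersurface of $\Sp^{n+1}$ is at least $2b_1/((n+1)(n+2))$. We prove that no inequality of this kind, with a constant polynomial in $n$, holds for constant mean curvature: the ratio of $b_1$ to the index can be exponentially large in $n$. We also construct embedded, volume-preserving stable hypersurfaces in flat tori with exponentially large $b_1$. In the opposite direction we show, in every dimension $n\ge3$, that the index of a compact immersed constant mean curvature hypersurface of $\R^{n+1}$ or $\Sp^{n+1}$ controls $b_1$ linearly, with a constant that depends only on $n$ and on a bound for the local area ratios.
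\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected two-sided hypersurface immersed in a Riemannian manifold $\overline M^{n+1}$, with unit normal $\nu$. It has \emph{constant mean curvature (CMC)} exactly when it is stationary for area under deformations that keep the enclosed volume fixed. We count minimal hypersurfaces among the CMC ones. The second variation in the direction $f\nu$ is
\[
Q(f)=\int_M|\nabla f|^2-\big(|A|^2+\overline\ric(\nu,\nu)\big)f^2 .
\]
The \emph{Morse index} $\ind(M)$ is the largest dimension of a space of functions on which $Q$ is negative definite. Allowing only functions of mean zero gives the \emph{weak index} $\indw(M)$, and $M$ is \emph{weakly stable} if $\indw(M)=0$. By Barbosa, do Carmo and Eschenburg \cite{BdCE}, the only weakly stable examples in $\R^{n+1}$ and $\Sp^{n+1}$ are round spheres.

For minimal hypersurfaces, topology forces index. Ros \cite{R1} showed this for surfaces in flat three-manifolds, taking the coordinates of harmonic $1$-forms as test functions. Savo \cite{Sa} carried the method to minimal hypersurfaces of $\Sp^{n+1}$, where it gives
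\begin{equation}\label{savo}
\ind(M)\ \ge\ \frac{2}{(n+1)(n+2)}\,b_1(M).
\end{equation}
Similar inequalities were found by Ambrozio, Carlotto and Sharp \cite{ACS1,ACS2} for symmetric spaces and flat tori, and by Li \cite{Li} and Chodosh and Gianocca \cite{CG} for Euclidean space. In each of them a harmonic form produces polynomially many test functions, so the constant is polynomial in $n$. For arbitrary ambient metrics and $n\le6$, Song \cite{So} bounded the Betti numbers of embedded minimal hypersurfaces of bounded area linearly in the index. Caniato \cite{Ca} recently obtained an additive bound in terms of index and area when $n=2$.

For CMC surfaces the picture is the same. A weakly stable surface in a flat three-torus has genus at most three \cite{R1,R2}. Cavalcante and de Oliveira \cite{CdO} proved that a CMC surface of genus $g$ has weak index at least $g/3$ in $\R^3$ and at least $g/4$ in $\Sp^3$. They asked whether the first Betti number also bounds the weak index from below when $n\ge3$. Their proof cancels the terms containing $H$ by pairing each harmonic form with its conjugate, and this is special to surfaces.

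The purpose of this paper is to show that the answer in higher dimensions has two sides. First, the CMC analogue of \eqref{savo} is false, by an exponential factor, and weak stability allows exponentially large topology. Second, a linear bound does hold in every dimension once the local area ratios are controlled.

The reason for the failure is that a CMC handle need not cost any index. A catenoidal neck is unstable, but in high dimension a Delaunay neck that is not too thin is stable. Stable unduloids were found by Pedrosa and Ritor\'e \cite{PR}; see also Hartley \cite{Ha} and Koiso and Miyamoto \cite{KM}. We join round spheres along a graph by exponentially many such necks. The general scheme is that of Kapouleas \cite{Ka}, Butscher \cite{Bu} and Breiner and Kapouleas \cite{BK}. In those works the dimension is fixed and the necks shrink to catenoids, which would destroy stability. Here the small parameter is $1/n$, and every estimate has to be explicit in the dimension.

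For the linear bound we localize the Bochner argument of Schoen and Yau \cite{SY} to regions that are almost stable. The regions come from a sphere separator argument in the style of \cite{MTTV}, applied to a measure of total mass $\ind(M)$. Related decompositions appear in \cite{GNY,So}. No curvature estimate is used, and hence there is no upper bound on the dimension.

The results are stated in Section \ref{results}. Section \ref{prelim} fixes notation and proves that Delaunay necks are stable. Section \ref{gluing} contains the gluing construction, and Section \ref{test} the lemmas needed for the linear bound. The theorems are proved in Section \ref{proofs}.

\section{Results}\label{results}

Betti numbers are taken with real coefficients.

\begin{theorem}\label{neg}
There are constants $c>0$ and $n_0$ such that the following hold for every $n\ge n_0$.
\begin{enumerate}
\item[(i)] There is a closed connected CMC hypersurface immersed in $\Sp^{n+1}$ with
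\[
b_1(M)\ge e^{cn}\ind(M).
\]
\item[(ii)] There is a closed connected CMC hypersurface embedded in $\Sp^{n+1}$ with
\[
b_1(M)\ge e^{c\sqrt n\log n}\ind(M).
\]
\item[(iii)] Some flat torus $\R^{n+1}/\Lambda$ contains a closed connected embedded CMC hypersurface which is weakly stable and has $b_1(M)\ge e^{cn}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In these examples $\ind(M)\ge\max\{1,\indw(M)\}$. So an inequality $\indw(M)\ge c_n b_1(M)$ for CMC hypersurfaces of $\Sp^{n+1}$ requires $c_n\le e^{-cn}$. Even for embedded hypersurfaces $c_n$ must decay faster than any power of $n$. In particular, no choice of polynomially many test functions depending linearly on a harmonic form can answer the question of \cite{CdO}.
\end{remark}

For the second theorem, let $\overline M^{n+1}$ be either $\R^{n+1}$ or a closed manifold of positive Ricci curvature. Fix an isometric embedding $\overline M\subset\R^D$. For a CMC hypersurface with mean curvature $H$, put $\mu=|H|$ in the Euclidean case and $\mu=1+|H|$ otherwise. Define
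\[
\Theta(M)=\sup\Big\{\frac{|M\cap B_r(x)|}{\omega_nr^n}:\ x\in\R^D,\ 0<r\le1/\mu\Big\}\ \ge1 ,
\]
where area is counted with multiplicity.

\begin{theorem}\label{pos}
Let $n\ge3$. There is a constant $C$, depending only on $\overline M\subset\R^D$, such that every closed connected two-sided immersed CMC hypersurface satisfies
\[
b_1(M)\le C\,\Theta(1+\log\Theta)^D\,\ind(M)
\quad\text{and}\quad
b_1(M)\le C\,\mu^n|M|\,\ind(M).
\]
In $\R^{n+1}$ and $\Sp^{n+1}$ the constant depends only on $n$, and $\ind$ may be replaced by $\indw$.
\end{theorem}

\begin{remark}
Thus the question of \cite{CdO} has a positive answer, in all dimensions and uniformly in $H$, for any class of hypersurfaces with bounded area ratios. We do not decide whether the dependence on $\Theta$ can be removed for fixed $n$. Theorem \ref{neg} does not exclude this, since its examples have growing dimension.
\end{remark}

\section{Preliminaries}\label{prelim}

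\subsection{The index of CMC hypersurfaces}

We write $AX=\overline\nabla_X\nu$, $H=\frac1n\tr A$, $\Delta=\operatorname{div}\nabla$ and
\[
V=|A|^2+\overline\ric(\nu,\nu),\qquad L=\Delta+V .
\]
Then $Q(f)=-\int fLf$, and $\indw\le\ind\le\indw+1$. If Lipschitz functions satisfy $\sum\chi_i^2=1$, then
\begin{equation}\label{ims}
\sum_i\int|\nabla(\chi_if)|^2=\int|\nabla f|^2+\int f^2\sum_i|\nabla\chi_i|^2 .
\end{equation}

In the setting of Theorem \ref{pos} we have $V\ge|A|^2$ and $V\ge c\mu^2$, and the mean curvature vector of $M$ in $\R^D$ has length at most $C\mu$. The monotonicity formula gives
\begin{equation}\label{mono}
|M\cap B_{1/\mu}(x)|\ge c\mu^{-n}\quad(x\in M),\qquad \Theta\le C\mu^n|M| .
\end{equation}
For $n\ge3$, the Michael--Simon inequality \cite{MS} gives $\|f\|_{2n/(n-2)}^2\le C\int|\nabla f|^2+\mu^2f^2$. This Sobolev inequality implies the Cwikel--Lieb--Rozenblum bound \cite{LY,LS}: for every bounded $W\ge0$,
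\begin{equation}\label{clr}
\#\{\text{negative eigenvalues of }-\Delta+\mu^2-W\}\le C\int_MW^{n/2}.
\end{equation}

\subsection{Delaunay necks}\label{necks}

In this subsection and in Section \ref{gluing}, $n$ is large and $c,C$ are absolute constants. We write $X\lesssim Y$ for $X\le n^CY$, and we fix $s=10^{-3}$.

Let $\overline M_\kappa$ be the simply connected space form of dimension $n+1$ and curvature $\kappa\in[0,3/4]$. Put $\eta=\sqrt{1-\kappa}\ge\frac12$ and $R=\kappa^{-1/2}\arcsin\sqrt\kappa$, with $R=1$ if $\kappa=0$. A geodesic sphere of radius $R$ is isometric to the unit sphere $\Sp^n$. Its principal curvatures equal $\eta$, and its Jacobi operator is $\Delta+n$.

Around a geodesic the ambient metric is
\[
\sigma^2dz^2+\sigma^{-2}d\rho^2+\rho^2g_{\Sp^{n-1}},\qquad\sigma=\sqrt{1-\kappa\rho^2}.
\]
Consider a rotational hypersurface, and let $'$ denote the derivative with respect to arclength of its profile. Put $y=\sigma^2z'$, so that $\rho'^2=\sigma^2-y^2$. The principal curvatures are $dy/d\rho$ and $y/\rho$, the latter with multiplicity $n-1$. Hence $H=\eta$ if and only if
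\[
y=\eta\rho+x,\qquad x=\tau\rho^{1-n},
\]
for a constant $\tau$. The profile then satisfies
\[
\frac{dz}{d\rho}=Z(\rho,y):=\frac{y}{\sigma^2\sqrt{\sigma^2-y^2}} .
\]
For $\tau=0$ we obtain the sphere of radius $R$. If its centre is at $z=z_0$, its lower half is
\[
z=z_0-\zeta(\rho),\qquad \zeta(\rho)=R-\int_0^\rho Z(t,\eta t)\,dt .
\]

Given $a\in[n^{-2/3},s]$, choose $\tau$ so that $y=\sigma$ at $\rho=a$. Then
\[
x=(\sigma(a)-\eta a)(a/\rho)^{n-1}\le(a/\rho)^{n-1}.
\]
The \emph{neck with waist $a$} is the hypersurface $z=\pm z_a(\rho)$, $a\le\rho\le8s$, where $z_a(\rho)=\int_a^\rho Z(t,y(t))\,dt$. It is smooth across $z=0$.

\begin{lemma}\label{match}
For each $\alpha\in[n^{-2/3},s/2]$ there is $a\in[\alpha,s]$ with $z_a(2s)=\zeta(\alpha)-\zeta(2s)$. On $[2s,8s]$, the function $z_a-(\zeta(\alpha)-\zeta)$ and its first six derivatives are $\lesssim2^{-n}$.
\end{lemma}

\begin{proof}
The function
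\[
d(a)=z_a(2s)+\zeta(2s)=\zeta(a)+\int_a^{2s}\big(Z(\rho,y)-Z(\rho,\eta\rho)\big)\,d\rho
\]
is continuous, and the integrand is positive. The set where $x\ge\frac12$ is an interval of length at most $Ca/n$. On it $\frac{d}{d\rho}(\sigma-y)\ge n/(8a)$, so $Z\le C\sqrt{a/(n(\rho-a))}$. Where $x\le\frac12$ we have $\sigma-y\ge c$, and the integrand is at most $Cx$. This shows that $z_a$ is well defined and that
\[
\zeta(a)\le d(a)\le\zeta(a)+C/n .
\]
Hence $d(\alpha)\ge\zeta(\alpha)$ and $d(s)<\zeta(s/2)\le\zeta(\alpha)$, which gives $a$. The last claim holds because $x\le2^{1-n}$ for $\rho\ge2s$.
\end{proof}

The next lemma is the source of stability.

\begin{lemma}\label{barrier}
On the neck with waist $a$, let $\beta=\eta a$ and $F=\sqrt{x^2+\beta x}$. Then
\[
LF\le-nF/\rho^2,\qquad L\big(F+n^{-4}/\rho\big)\le-n^{-3}/4 .
\]
Moreover $F(\rho)/F(\rho_0)\le(\rho_0/\rho)^{(n-1)/2}$ for $\rho\ge\rho_0$.
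\end{lemma}

\begin{proof}
The formulas above give
\[
|\nabla\rho|^2=1-\rho^2-2\eta\rho x-x^2,\qquad V=n+n(n-1)x^2/\rho^2 .
\]
From $\Delta\rho=\rho''+(n-1)\rho'^2/\rho$ we get
\[
\rho\Delta\rho=n-1-n\rho^2-n\eta\rho x,\qquad
\rho^2\Delta x=(n-1)\,x\,(1-n\eta\rho x-nx^2).
\]
Put $t=\beta/(x+\beta)$. Then $xF_x/F=1-t/2$ and $x^2F_{xx}/F=-t^2/4$. Therefore
\begin{align*}
\frac{\rho^2LF}{F}={}&(n-1)\Big(1-\frac t2\Big)+n\rho^2-\frac{(n-1)^2}4\,t^2|\nabla\rho|^2\\
&-n(n-1)\Big[\Big(1-\frac t2\Big)\eta\rho x-\frac t2x^2\Big].
\end{align*}
Since $\eta\rho\ge\beta$, the square bracket is at least $(1-\frac t2)\beta x-\frac t2x^2=\frac12\beta x$. If $x\ge\beta^{1/3}$, this is at least $\frac12\beta^{4/3}$. If $x\le\beta^{1/3}\le\frac1{10}$, then $t\ge\frac12\beta^{2/3}$ and $|\nabla\rho|^2\ge\frac12$. In both cases
\[
\frac{\rho^2LF}{F}\le2n-\frac{(n-1)^2}{32}\beta^{4/3}\le2n-c\,n^{10/9}\le-n .
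\]

Next,
\begin{align*}
\rho^3L(1/\rho)&=2|\nabla\rho|^2-(n-1)+2n\rho^2+n\eta\rho x+n(n-1)x^2\\
&\le-n/2+n^2x^2 .
\end{align*}
If $x\le1/(2\sqrt n)$, this is at most $-n/4$, and the second inequality follows. Otherwise $F\ge x$ gives $LF\le-\sqrt n/(2\rho^2)$. This dominates $n^{-4}L(1/\rho)\le n^{-1}\rho^{-2}$, where we used $\rho\ge1/n$. The last claim holds because $F^2/x$ increases with $x$.
\end{proof}

\section{Hypersurfaces modelled on graphs}\label{gluing}

Let $\Gamma$ be a group of isometries of $\overline M_\kappa$, and let $\mathcal G$ be a $\Gamma$-invariant graph in $\overline M_\kappa$ whose edges are geodesic segments. We consider two cases.
\begin{itemize}
\item \emph{Finite case:} $\kappa>0$, and $\mathcal G$ is finite and connected.
\item \emph{Lattice case:} $\kappa=0$, the vertex set is a lattice $\Lambda$, and $\Gamma=\Lambda\rtimes\{\pm1\}$.
\end{itemize}
We always assume the following.
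\begin{enumerate}
\item[(G1)] The stabilizer of a vertex $p$ fixes no nonzero vector of $T_p\overline M_\kappa$.
\item[(G2)] Each edge has length $2\zeta(\alpha)$ for some $\alpha\in[n^{-2/3},s/2]$.
\item[(G3)] Two edges at a common vertex make an angle of at least $1/10$.
\end{enumerate}
Condition (G2) says that the balls of radius $R$ centred at adjacent vertices overlap slightly. For embeddedness we also use:
\begin{enumerate}
\item[(G4)] Distinct non-adjacent vertices are at distance at least $2R+n^{-2}$.
\end{enumerate}

\begin{proposition}\label{glue}
For $n$ large there is an immersed hypersurface $M$ with $H=\eta$, diffeomorphic to the connected sum along $\mathcal G$ of one sphere for each vertex. It is embedded if \emph{(G4)} holds. In the finite case, if $\mathcal G$ has $P$ vertices and $E$ edges, then
\[
b_1(M)=E-P+1,\qquad\ind(M)\le(n+2)P .
\]
In the lattice case $M$ is $\Lambda$-invariant, $M/\Lambda$ is weakly stable, and $b_1(M/\Lambda)$ is half the degree of $\mathcal G$.
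\end{proposition}

The rest of this section proves the proposition. All estimates are independent of the number of vertices and edges.

\subsection{The approximate solution}

Let $S_p$ be the sphere of radius $R$ centred at a vertex $p$. For an edge $e=pq$ of length $2\zeta(\alpha)$, use the coordinates of Section \ref{necks} with $p$ and $q$ at $z=\pm\zeta(\alpha)$. Take the smallest $a$ given by Lemma \ref{match}.

Remove from $S_p$ and $S_q$ the two facing caps $\{\rho<3s\}$. Insert the neck with waist $a$ over $\rho\le2s$, and interpolate between the profiles over $[2s,3s]$ with a fixed cutoff function. Doing this for every edge gives a $\Gamma$-invariant immersed hypersurface $M_0$ with the required topology. Let $\mathcal N_e\subset M_0$ be the rotational piece $\{\rho\le8s\}$ belonging to $e$. By (G3) these pieces are disjoint in $M_0$.

In this section $L$, $A$ and $H_0$ refer to $M_0$. Since $a\ge1/n$, the explicit formulas for the neck and Lemma \ref{match} give
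\begin{equation}\label{geom}
|\nabla^jA|\lesssim1\quad(j\le3),\qquad\|H_0-\eta\|_{C^1}\lesssim2^{-n}.
\end{equation}
On $[2s,8s]$ the coefficients of $L$, as functions of $\rho$, differ from those of the exact neck by $\lesssim2^{-n}$. The first two derivatives of $\log F$ are $\lesssim1$. Hence Lemma \ref{barrier} gives
\begin{equation}\label{bar0}
LF\le-\tfrac n2F,\qquad L\big(F+n^{-4}/\rho\big)\le-n^{-4}\qquad\text{on }\mathcal N_e .
\end{equation}
In particular, $L$ satisfies the maximum principle on $\mathcal N_e$.

\subsection{The linearized equation}

We need the interior Schauder estimate with a constant that is polynomial in $n$. For a suitable $r=n^{-C_0}$, on intrinsic balls of $M_0$ or of $\Sp^n$,
\begin{equation}\label{schauder}
\|u\|_{C^{2,1/2}(B_r)}\lesssim\|Lu\|_{C^{0,1/2}(B_{2r})}+\|u\|_{L^\infty(B_{2r})}.
\end{equation}
This follows by tracking constants in the usual proof. On $\R^n$, derivatives of the heat kernel have mean zero, so its moments give
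\[
|D^je^{t\Delta}f|\lesssim t^{1/4-j/2}[f]_{1/2}\qquad(j=2,3).
\]
For compactly supported $v$ we have $D^2v=-\int_0^\infty D^2e^{t\Delta}\Delta v\,dt$. Splitting this integral at $t=|X-Y|^2$ when comparing two points $X,Y$ yields $[D^2v]_{1/2}\lesssim[\Delta v]_{1/2}$. The interpolation inequalities for H\"older norms reduce to inequalities along lines, and so lose only powers of $n$. By \eqref{geom}, in rescaled graph coordinates on $B_{2r}$ the coefficients of $L$ are within $n^{-C_1}$ of those of the flat Laplacian, where $C_1\to\infty$ as $C_0\to\infty$. Freezing coefficients as in \cite[Theorem 6.2]{GT} gives \eqref{schauder}.

\begin{lemma}\label{inverse}
On $\Gamma$-invariant functions, $L$ has a linear right inverse $\mathcal P$ with $\|\mathcal Pf\|_{C^{2,1/2}}\lesssim\|f\|_{C^{0,1/2}}$.
\end{lemma}

\begin{proof}
We start on $\Sp^n$. Let $\Pi_j$ be the projection onto spherical harmonics of degree $j$. This space has dimension at most $(n+1)^j$ and eigenvalue at least $jn$. In particular $\Pi_j$ has norm at most $(n+1)^{j/2}$ on $L^\infty$. If $\Pi_1g=0$, then
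\[
v=\frac1n\Pi_0g-\int_0^\infty e^{nt}e^{t\Delta}(g-\Pi_0g)\,dt
\]
solves $(\Delta+n)v=g$. Put $t_0=\frac2n\log(n+1)$. For $t\le t_0$ the integrand is at most $2(n+1)^2\|g\|_\infty$. For $t\ge t_0$ it is at most
\[
\sum_{j\ge2}(n+1)^{j/2}e^{-(j-1)nt}\|g\|_\infty\le Ce^{-n(t-t_0)}\|g\|_\infty .
\]
Hence $\|v\|_\infty\lesssim\|g\|_\infty$.

Now fix three cutoff functions of $\rho$, locally constant outside the pieces $\mathcal N_e$:
\begin{itemize}
\item $\chi_1$ rises from $0$ to $1$ on $[4s,5s]$;
\item $\chi_2$ rises from $0$ to $1$ on $[3s,4s]$;
\item $\chi_3$ falls from $1$ to $0$ on $[6s,7s]$.
\end{itemize}
Let $f$ be invariant, with $\|f\|_{C^{0,1/2}}=1$. On each $S_p$, condition (G1) gives $\Pi_1(\chi_1f)=0$. Solve $(\Delta+n)v=\chi_1f$ as above. By \eqref{schauder}, $\|v\|_{C^{2,1/2}}\lesssim1$. The function $f_1=f-L(\chi_2v)$ is supported in the sets $\{\rho\le5s\}$, and $\|f_1\|_{C^{0,1/2}}\lesssim1$.

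On each $\mathcal N_e$ solve $Lw=f_1$ with zero boundary values. The second barrier in \eqref{bar0} gives $|w|\lesssim1$. For $\rho\ge5s$ we have $Lw=0$, and comparison with $F$ gives
\[
|w|\lesssim(5s/\rho)^{(n-1)/2}.
\]
By \eqref{schauder}, the $C^{2,1/2}$ norm of $w$ is $\lesssim1$ on $\{\rho\le7s\}$, and $\lesssim(10/11)^{n/2}$ on $\{6s\le\rho\le7s\}$.

The function $u=\chi_2v+\chi_3w$ is invariant and depends linearly on $f$. It satisfies $\|u\|_{C^{2,1/2}}\lesssim1$ and
\[
\|f-Lu\|_{C^{0,1/2}}=\big\|[L,\chi_3]w\big\|_{C^{0,1/2}}\lesssim(10/11)^{n/2}.
\]
For large $n$ the left side is less than $\frac12$, and a Neumann series gives $\mathcal P$.
\end{proof}

\subsection{The exact solution}

The mean curvature $H_u$ of the normal graph of $u$ over $M_0$ satisfies
\[
nH_u=nH_0-Lu+\mathcal Q(u),\qquad\mathcal Q(0)=0 .
\]
In a space form, $H_u$ is an explicit expression in $u,\nabla u,\nabla^2u,A,\nabla A$. It is built from a bounded number of products and traces of tensors, smooth scalar functions, and inverses of matrices close to the identity. So by \eqref{geom}, on the ball of radius $2^{-n/2}$ in $C^{2,1/2}$,
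\[
\|\mathcal Q(u)-\mathcal Q(v)\|_{C^{0,1/2}}\lesssim\big(\|u\|_{C^{2,1/2}}+\|v\|_{C^{2,1/2}}\big)\|u-v\|_{C^{2,1/2}} .
\]
Thus $u\mapsto\mathcal P\big(n(H_0-\eta)+\mathcal Q(u)\big)$ is a contraction of the invariant part of this ball. Its fixed point is smooth by elliptic regularity, and
\begin{equation}\label{small}
\|u\|_{C^{2,1/2}}\lesssim2^{-n}.
\end{equation}
Its graph $M$ has $H=\eta$. The first Betti number of $M$, or of $M/\Lambda$, is that of $\mathcal G$, or of $\mathcal G/\Lambda$.

Suppose that (G4) holds. Then any two vertices are at distance at least $2\zeta(s/2)\ge1.99R$. By Toponogov's inequality, the midpoint of an edge $e$ is at distance at least $1.7R$ from every vertex not on $e$. The piece $\mathcal N_e$ lies within $1/100$ of that midpoint. So it is at distance at least $c$ from the other necks, and from the spheres at vertices not on $e$.

The retained parts of two adjacent spheres lie on opposite sides of $\{z=0\}$, at distance at least $c$ from it. Non-adjacent spheres are at distance at least $n^{-2}$. Hence two points of $M_0$ at ambient distance less than $n^{-3}$ lie on one round part or in one $\mathcal N_e$.

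Along the profile of $\mathcal N_e$ we have $z'\ge1/n$. So in both cases the intrinsic distance between the two points is $\lesssim$ their ambient distance. Together with \eqref{geom}, this shows that $M_0$ is embedded, with a tubular neighbourhood of width $n^{-C}$. By \eqref{small}, $M$ is embedded.

\subsection{The index}

In the lattice case we now pass to the quotient by $\Lambda$, where there is only one sphere $S_p$. Identify $M$ with $M_0$, and let $Q_0(f)=-\int_{M_0}fLf$.

Choose functions of $\rho$ with $\varphi_0^2+\varphi_1^2=1$ and $|\nabla\varphi_i|\le C$. We require $\varphi_0=0$ on the sets $\{\rho\le3s\}$, and $\varphi_1=0$ outside the sets $\{\rho\le4s\}$. The positive supersolution $F$ in \eqref{bar0} gives
\[
Q_0(\varphi_1f)\ge\frac n2\int\varphi_1^2f^2 .
\]
The function $\varphi_0f$ lives on the spheres $S_p$, where the eigenvalues of $-\Delta-n$ are $-n,0,n+2,\dots$. Let $\Pi^p$ be the projection onto harmonics of degree at most one on $S_p$. By \eqref{ims},
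\[
Q_0(f)\ge\Big(\frac n2-C\Big)\int f^2-(2n+2)\sum_p\|\Pi^p(\varphi_0f)\|_{L^2}^2 .
\]
By \eqref{small}, $|Q(f)-Q_0(f)|\lesssim2^{-n}\int(|\nabla f|^2+f^2)$. Also $\int|\nabla f|^2\le Q_0(f)+n^C\int f^2$. Hence
\begin{equation}\label{coercive}
Q(f)\ge\frac n4\int f^2-3n\sum_p\|\Pi^p(\varphi_0f)\|_{L^2}^2 .
\end{equation}
Each $\Pi^p$ has rank $n+2$, so $\ind(M)\le(n+2)P$ in the finite case.

It remains to prove weak stability in the lattice case. The components $\nu_1,\dots,\nu_{n+1}$ of the normal of $M$ are Jacobi fields. They have mean zero, because $\operatorname{div}\nabla X_i=-n\nu_i$ for the Euclidean coordinates $X_i$. Adding a combination of them to $f$ changes neither $Q(f)$ nor $\int f$. So it suffices to consider $f$ orthogonal on $M/\Lambda$ to $1,\nu_1,\dots,\nu_{n+1}$.

Each half of a set $\{\rho\le4s\}$ has area $\lesssim(4s)^n|\Sp^{n-1}|$. By (G3), these halves correspond to disjoint caps of angular radius $1/20$ in $S_p$. Each such cap has area at least $n^{-1}25^{-n}|\Sp^{n-1}|$. Thus the sets $\{\rho\le4s\}$ have total area $\lesssim10^{-n}|\Sp^n|$.

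Outside these sets $\varphi_0=1$. There, the functions $\nu_i$ and the volume form of $M$ agree with those of $S_p$ up to errors $\lesssim2^{-n}$. The orthogonality conditions and the Cauchy--Schwarz inequality therefore give
\[
\|\Pi^p(\varphi_0f)\|_{L^2}\lesssim2^{-n}\|f\|_{L^2}.
\]
Now \eqref{coercive} yields $Q(f)\ge0$. This proves Proposition \ref{glue}.\qed

\section{Test functions based on partitions of unity}\label{test}

We turn to the setting of Theorem \ref{pos}. Constants now depend only on $\overline M\subset\R^D$. Write $k=\ind(M)$, and note that $k\ge1$ because $V>0$.

\begin{lemma}\label{mass}
There is a non-atomic measure $\m$ on $M$, of total mass $k$, such that every Lipschitz function $f$ satisfies
\[
\big(1-\m(\{f\ne0\})\big)\int_MVf^2\le\int_M|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
The problem $-\Delta\phi=\lambda V\phi$ has exactly $k$ eigenvalues in $[0,1)$. Let $\phi_1,\dots,\phi_k$ be corresponding eigenfunctions, orthonormal in $L^2(V\,dM)$. Put $d\m=V\sum_j\phi_j^2\,dM$. Expanding $f$ in eigenfunctions and using Cauchy--Schwarz,
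\[
\int Vf^2-\int|\nabla f|^2\le\sum_{j\le k}\Big(\int Vf\phi_j\Big)^2\le\m(\{f\ne0\})\int Vf^2 .\qedhere
\]
\end{proof}

We also regard $\m$ as a non-atomic measure on $\R^D$. Put $\delta=1/(4n)$.

\begin{lemma}\label{partition}
There are finitely many Lipschitz functions $\chi_i$ on $M$ with $\sum\chi_i^2=1$ and $\m(\{\chi_i\ne0\})\le\delta$, such that $W_0=\sum|\nabla\chi_i|^2$ satisfies
\[
\int_MW_0^{n/2}\le C\big(\Theta k+\mu^n|M|\big).
\]
\end{lemma}

\begin{proof}
We build a forest. Its nodes are pairs $(\chi,E)$, where $E\subset\R^D$ is a Borel set containing $\{\chi\ne0\}$. The \emph{weight} of a node is $w=\m(E)/\delta$.

The roots form a partition of unity $\sum\xi_j^2=1$ near $M$, subordinate to balls of radius $1/(10\mu)$ with bounded overlap. We may assume $\sum|\nabla\xi_j|^2\le C\mu^2$. The roots have total weight at most $Ck$.

\emph{Splitting a node.} A node of weight $w>1$ is split as follows. Suppose that a ball of radius $8$ in $\R^D$ can be covered by $C_D$ unit balls, and put $\gamma=1/(2C_D)$. Let $r_*$ be the infimum of the radii of closed balls $B$ with $\m(E\cap B)\ge\gamma\m(E)$. Then $0<r_*\le1/(10\mu)$. Choose such a ball $\overline B_r(p)$ with $r\le2r_*$. Covering $\overline B_{2r}(p)$ by balls of radius $r_*/2$ shows that
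\[
\m\big(E\cap\overline B_{2r}(p)\big)\le\tfrac12\m(E).
\]

Divide $\{r<|X-p|<2r\}$ into $J=\lceil w^{1/(2n)}\rceil$ open shells of equal width. One of them, say $\{r_-<|X-p|<r_+\}$, meets $E$ in mass at most $\m(E)/J$. Let $\psi$ be the radial function that rises linearly from $0$ to $\pi/2$ across this shell and is constant on either side. The two children of the node are
\[
\big(\chi\cos\psi,\ E\cap\{|X-p|<r_+\}\big),\qquad
\big(\chi\sin\psi,\ E\cap\{|X-p|>r_-\}\big).
\]
Each has weight at most $(1-\gamma)w$, and their weights add up to at most $(1+1/J)w$. Since $2r\le1/\mu$,
\begin{equation}\label{cost}
\int_M|\nabla\psi|^n\le C\Theta J^n .
\end{equation}

The process stops after finitely many steps, and the leaves give the functions $\chi_i$. A split adds $\chi^2|\nabla\psi|^2$ to the sum of the squared gradients. Hence
\[
W_0=\sum_j|\nabla\xi_j|^2+\sum_{\text{split nodes}}\chi^2|\nabla\psi|^2 .
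\]

\emph{Counting the nodes.} Put $b=(1-\gamma)^{-1}$. For $l\ge0$, let $\mathcal C_l$ be the set of nodes with $b^l<w\le b^{l+1}$. No node of $\mathcal C_l$ descends from another one, so $\sum_{\mathcal C_l}\chi^2\le1$.

Along any branch, the product of the factors $1+1/J$ is at most $\prod_{l\ge0}(1+b^{-l/(2n)})\le C$. Divide the weight of each node by the product of these factors over its ancestors. The resulting quantity does not increase in total when a node is replaced by its children. So $\mathcal C_l$ has total weight at most $Ck$, and $\#\mathcal C_l\le Ckb^{-l}$.

Nodes in $\mathcal C_l$ have $J^n\le Cb^{l/2}$. By Jensen's inequality and \eqref{cost},
\[
\int_M\Big(\sum_{\mathcal C_l}\chi^2|\nabla\psi|^2\Big)^{n/2}\le\sum_{\mathcal C_l}\int_M|\nabla\psi|^n\le C\Theta k\,b^{-l/2}.
\]
Summing over $l$ with the triangle inequality in $L^{n/2}$ proves the lemma.
\end{proof}

\begin{lemma}\label{area}
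We have $\mu^n|M|\le C\,\Theta(1+\log\Theta)^Dk$.
\end{lemma}

\begin{proof}
Fix $X\in M$ and let $v(r)=\mu^n|M\cap B_{r/\mu}(X)|$. By \eqref{mono} and a covering argument, $c\le v(r)\le C\Theta r^D$ for $r\ge1$.

Suppose that $\m(B_{T/\mu}(X))\le\frac12$. Apply Lemma \ref{mass} to radial cutoff functions, and use $V\ge c\mu^2$. This gives a constant $r_1\ge1$ such that
\[
v(r+r_1)\ge2v(r)\qquad\text{whenever } r+r_1\le T .
\]
Hence $2^{T/r_1}\le C\Theta T^D$, and $T\le C(1+\log\Theta)$.

So for $T=C'(1+\log\Theta)$, every ball of radius $T/\mu$ centred on $M$ has mass greater than $\frac12$. A maximal disjoint family of such balls has at most $2k$ members, and the doubled balls cover $M$. Each doubled ball contributes at most $C\Theta T^D$ to $\mu^n|M|$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{neg}}

It suffices to find graphs of large degree to which Proposition \ref{glue} applies.

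For (i) and (ii), rescale $\Sp^{n+1}$ to have curvature $\kappa=1/(2-s^2/16)$. We have $\cos(\sqrt\kappa\,\zeta)=\eta/\sigma$, so orthogonal unit vectors are then at distance $2\zeta(s/4)$. By continuity there is an absolute $\varepsilon\in(0,\frac1{100})$ such that (G2) holds for every edge $pq$ with $|\langle p,q\rangle|\le\varepsilon$. Two such edges $pq$ and $pq'$ satisfy (G3) if $\langle q,q'\rangle\le5/6$, because the cosine of their angle is at most $(5/6+\varepsilon^2)/(1-\varepsilon^2)$.

\smallskip
\emph{Proof of} (i). Let $m=n+2$. Choose $\lfloor e^{c_0m}\rfloor$ words of $\{\pm1\}^m$ independently and uniformly, and let $S$ be the list of all their cyclic shifts. We want two properties:
\begin{itemize}
\item the entries of each member of $S$ have average in $[-\varepsilon,\varepsilon]$;
\item any two members of the list differ in at least $m/12$ places.
\end{itemize}
By Hoeffding's inequality, each single requirement fails with probability at most $2e^{-c_1m}$. For two shifts of the same word, one uses $m/3$ disjoint pairs of coordinates, which give independent comparisons. If $c_0$ is small, a union bound shows that both properties hold for some choice.

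Let $K\subset\{\pm1\}^m$ be the group generated by $S$, acting on $\R^m$ by sign changes. Let $\Gamma$ be generated by $K$ and the cyclic shift, and put $p_0=m^{-1/2}(1,\dots,1)$. Take the orbit $Kp_0$ as vertex set, and join $p$ to $wp$ for each $w\in S$. This graph is connected and has degree $|S|$. The two properties give (G2) and (G3). The cyclic shift fixes only the multiples of $p_0$, which gives (G1). By Proposition \ref{glue},
\[
\frac{b_1(M)}{\ind(M)}\ge\frac{|S|/2-1}{n+2}\ge e^{cn}.
\]

\smallskip
\emph{Proof of} (ii). Let $q$ be the power of $2$ in $(\frac{n+2}2,n+2]$, and put $d=\lfloor\varepsilon\sqrt q/2\rfloor$. Let $\mathcal B$ be the $\mathbb F_q$-span of the monomials $t^j$ with $j\le d$ odd. For $f\in\mathcal B$ define
\[
p_f=(q-1)^{-1/2}\big((-1)^{\Tr f(t)}\big)_{t\in\mathbb F_q^*}\in\R^{q-1}\subset\R^{n+2},
\]
where $\Tr$ is the trace to $\mathbb F_2$. The Weil--Carlitz--Uchiyama bound \cite{CU} states that a polynomial $f$ of odd degree satisfies
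\[
\Big|\sum_{t\in\mathbb F_q}(-1)^{\Tr f(t)}\Big|\le(\deg f-1)\sqrt q .
\]
Hence $|\langle p_f,p_g\rangle|\le\varepsilon$ for $f\ne g$. So there are $P=q^{\lceil d/2\rceil}\ge e^{c\sqrt n\log n}$ distinct points.

Let $\mathcal G$ be the complete graph on these points. Then (G2) and (G3) hold, and (G4) is vacuous. Let $\Gamma$ be generated by the sign changes $(-1)^{\Tr f}$, the permutations $t\mapsto\lambda t$, and the sign changes of the remaining coordinates. It is transitive on the vertices. The last two families fix only the multiples of $p_0$, so (G1) holds. The hypersurface $M$ is embedded, with
\[
b_1(M)=\tfrac12(P-1)(P-2),\qquad\ind(M)\le(n+2)P .
\]

\smallskip
\emph{Proof of} (iii). Now let $m=n+1$, $\varepsilon=s^2/12$ and $\ell=4\sqrt m/\varepsilon$. We first find, by the usual averaging argument, a lattice $\Lambda\subset\Z^m$ such that:
\begin{itemize}
\item no nonzero vector of $\Lambda$ has length at most $\ell$;
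\item at least $e^{cm}$ vectors of $\Lambda$ have length at most $(1+\varepsilon)\ell$.
\end{itemize}

Let $N_1$ and $N_2$ count the points of $\Z^m$ in the closed balls of radii $\ell$ and $(1+\varepsilon)\ell$. Comparing with unions of unit cubes,
\[
\frac{N_2}{N_1}\ge\Big(\frac{1+7\varepsilon/8}{1+\varepsilon/8}\Big)^m\ge(1+\varepsilon/2)^m .
\]
Choose a prime $p\in[4N_1,8N_1]$. Since $N_1\ge2^m$, we have $p>4\ell^2$. For $\xi$ uniform in $\mathbb F_p^m$, put
\[
\Lambda=\{v\in\Z^m:\langle\xi,v\rangle\equiv0\bmod p\}.
\]
A nonzero $v$ with $|v|\le2\ell$ lies in $\Lambda$ with probability $1/p$. So the first property fails with probability at most $\frac14$.

The larger ball contains at least $(N_2-1)/(4\ell)$ pairwise non-parallel integer vectors. Their $2\times2$ minors are smaller than $p$ in absolute value, so these vectors remain pairwise independent modulo $p$. The events that they lie in $\Lambda$ are therefore pairwise independent. The expected number that occur is at least $(N_2-1)/(32\ell N_1)$, which is exponentially large. By Chebyshev's inequality, the second property holds with probability tending to one. This gives $\Lambda$.

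Put $T=\lfloor(1+\varepsilon)^2\ell^2\rfloor$, so that $T\le Cn$. Join two lattice points when their difference $v$ satisfies $|v|^2\le T$. Then rescale by the factor $2/\sqrt{T+1/2}$. Since $\zeta(\alpha)=\sqrt{1-\alpha^2}$, the edge $v$ has
\[
\alpha^2=1-\frac{|v|^2}{T+1/2}\in\Big[\frac1{2T+1},\,3\varepsilon\Big].
\]
This gives (G2). Squared lengths in $\Lambda$ are integers, so non-adjacent vertices are at distance at least $2+c/n$ after rescaling. This gives (G4). Two edges $v\ne v'$ at a vertex have $|v-v'|>\ell$ and lengths in $[\ell,(1+\varepsilon)\ell]$, which gives (G3). The map $-1$ gives (G1).

By Proposition \ref{glue}, we obtain a closed connected embedded weakly stable CMC hypersurface of the torus with $b_1\ge e^{cn}$.\qed

\subsection{Proof of Theorem \ref{pos}}

Let $A^\circ=A-HI$. The Gauss equation gives, for a unit tangent vector $e$,
\[
\ric_M(e,e)\ge(n-2)H\langle A^\circ e,e\rangle-|A^\circ e|^2-C\mu^2 .
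\]
Since $|A^\circ e|^2\le\frac{n-1}n|A^\circ|^2$ and $\delta=1/(4n)$, Young's inequality yields
\[
\ric_M\ge-(1-2\delta)V-C\mu^2 .
\]
By the Bochner formula, every harmonic $1$-form $\omega$ satisfies
\begin{equation}\label{bochner}
\int|\nabla\omega|^2\le(1-2\delta)\int V|\omega|^2+C\mu^2\int|\omega|^2 .
\end{equation}
Apply Lemma \ref{mass} to the functions $\chi_i|\omega|$, with $\chi_i$ from Lemma \ref{partition}, and sum over $i$. By \eqref{ims} and Kato's inequality,
\begin{equation}\label{local}
(1-\delta)\int V|\omega|^2\le\int|\nabla\omega|^2+\int W_0|\omega|^2 .
\end{equation}
Combining \eqref{bochner} and \eqref{local},
\[
\int|\nabla\omega|^2+V|\omega|^2\le C\int(W_0+\mu^2)|\omega|^2 .
\]

As in \cite{R1,CdO}, let $w_1,\dots,w_D$ be the coordinates in $\R^D$ of the vector field dual to $\omega$. Then
\[
\sum_a w_a^2=|\omega|^2,\qquad\sum_a|\nabla w_a|^2\le|\nabla\omega|^2+CV|\omega|^2 .
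\]
Put $W=C(W_0+\mu^2)$ with $C$ large. Every nonzero harmonic form then satisfies
\[
\sum_{a=1}^D\int|\nabla w_a|^2+(\mu^2-W)w_a^2<0 .
\]

Let $\mathcal E$ be the span of the eigenfunctions of $-\Delta+\mu^2-W$ with negative eigenvalues. The last inequality shows that the $w_a$ cannot all be orthogonal to $\mathcal E$. Hence $b_1(M)\le D\dim\mathcal E$. By \eqref{clr} and Lemma \ref{partition},
\[
b_1(M)\le C\big(\Theta k+\mu^n|M|\big).
\]
The first inequality of the theorem now follows from Lemma \ref{area}. The second follows from \eqref{mono} and $k\ge1$.

Finally, let $\overline M$ be $\R^{n+1}$ or $\Sp^{n+1}$. If $\indw(M)=0$, then $M$ is a round sphere by \cite{BdCE}, and $b_1(M)=0$. Otherwise $\ind(M)\le2\indw(M)$.\qed

\end{document}
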